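\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Hn}{{\cal H}^{n-1}}
\newcommand{\UR}{{\cal U}_R}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\begin{itemize}\item{\it #1}\end{itemize}}

\title{A short proof of global minimality for the\\
non-homogeneous Mumford-Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be Lipschitz on each side of a closed hypersurface
$\Gamma\subset\Om$, with a jump bounded away from zero. Morini proved
that, when the fidelity parameter is large, the Mumford-Shah functional
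with datum $g$ has exactly one minimizer, whose jump set is $\Gamma$.
We give a short proof, in which the divergence theorem is applied to one
explicit trigonometric vector field and the necessary elliptic estimates
come from the maximum principle. The proof lowers the regularity of
$\Gamma$ from $C^{2,\alpha}$ to $C^{1,1}$ and yields a quadratic
stability inequality.

\medskip\noindent
{\bf Key words:} free-discontinuity problems, calibration method,
maximum principle
\end{abstract}

\section{Introduction}

In the model of Mumford and Shah \cite{MS}, an image $g:\Om\to\R$ is
segmented by minimizing
$$
F_{\beta,g}(v)=\int_\Om|\nabla v|^2\,dx+\Hn(S_v)
+\beta\int_\Om(v-g)^2\,dx .
$$
Here $\Om\subset\R^n$ is bounded and open, $v$ ranges over $SBV(\Om)$,
$\nabla v$ is its approximate gradient, and $S_v$ is its approximate
discontinuity set (see \cite{AFP}). Since the functional is not convex,
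the equilibrium equations do not suffice to identify a minimizer.

For large $\beta$ one expects the edges of a minimizer to reproduce those
of $g$. Richardson \cite{Rich} proved an asymptotic statement of this
kind in the plane. Alberti, Bouchitt\'e, and Dal Maso \cite{ABD} used
their calibration method to determine the minimizer for large $\beta$
when $g$ is smooth, and when $g$ is the characteristic function of a
regular set (see also \cite[Examples 4.7 and 4.8]{DM}). Morini
\cite[Theorem 4.2]{Mor} treated data having both a gradient and a jump,
the latter along a closed $C^{2,\alpha}$ hypersurface $\Gamma$. His
minimizer is the solution $u_\beta$ of
\begin{equation}\label{euler}
\begin{cases}
\Delta u_\beta=\beta(u_\beta-g)&\text{in }\Om\setminus\Gamma,\\
\partial_\nu u_\beta=0&\text{on }\partial\Om\text{ and on both sides of }\Gamma.
\end{cases}
\end{equation}
A different approach, through the second variation and regularity theory,
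was later developed by Bonacini and Morini \cite{BM}; it concerns local
minimality. We know of no proof of the global result other than the
original one. We prove it in the following stronger form (see Theorem
\ref{main} and Remark \ref{reduction}).

\medskip\noindent
{\it Let $\Om$ and $\Gamma$ be of class $C^{1,1}$, and let
$g\in W^{1,\infty}(\Om\setminus\Gamma)$ have a jump of size at least
$S>0$ along $\Gamma$. If $\beta$ is large, then $S_{u_\beta}=\Gamma$ and
every $v\in SBV(\Om)$ satisfies
$$
F_{\beta,g}(v)-F_{\beta,g}(u_\beta)\ge\frac12\int_\Om
\Big(|\nabla v-\nabla u_\beta|^2+\beta(v-u_\beta)^2\Big)\,dx .
$$
The threshold for $\beta$ depends only on $n$, $S$,
$\|g\|_{W^{1,\infty}}$, and the radius in a two-sided ball condition for
$\Gamma$ and $\partial\Om$.}

\medskip
The proof in \cite{Mor} assembles a divergence-free field on
$\Om\times\R$ from ten pieces. It needs an $L^\infty$ bound for
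$\nabla^2u_\beta$, obtained from sectorial operators, interpolation
spaces, and Schauder theory. We work instead in $\Om$. Given a competitor
$v$, we put $w=v-u_\beta$ and consider
\begin{equation}\label{field}
X=\frac12\cos(kw)\,N+\frac2k\sin(kw)\,\nabla u_\beta .
\end{equation}
The field $N$ is a cut-off gradient of the distance from $\Gamma$, so it
changes sign across $\Gamma$. The function $k$ is chosen so that $k$
times the jump of $u_\beta$ is a large odd multiple of $\pi$. Where $v$
does not jump, the cosine then changes sign together with $N$, and the
normal component of $X$ is continuous. Where $v$ jumps, $X$ jumps by at
most $1$, because $|X|\le1/2$. The divergence theorem therefore bounds
$\Hn(S_v)$ from below by $-\int\dive X$. Expanding the sine and the
cosine, one finds $\Hn(\Gamma)$, a term that cancels the linear part of
the bulk energy, and a quadratic error that the bulk energy absorbs.

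This is a calibration argument in the sense of \cite{ABD}. If we write
$X=\Phi(x,v(x))$, then $\partial_z\Phi(x,z)$ plays the role of the
horizontal component of a calibration. The two terms of \eqref{field} are
periodic counterparts of the fields used in \cite{ABD} for characteristic
functions and for smooth data. The ideas of rotating the field from the
tangential to the normal direction, and of shortening it linearly away
from $\Gamma$, appear in \cite{Mor}. What is new here is formula
\eqref{field}, which needs no gluing and no bound on the Hessian. No
result of \cite{ABD} or \cite{Mor} is used. We do not revisit the planar
variants with corners or with $\Gamma$ meeting $\partial\Om$, nor the
application to minimizing movements, which are also found in \cite{Mor}.

Section 2 records the standard facts that we need. Section 3 proves three
estimates for $u_\beta$, and Section 4 proves the theorem.

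\section{Preliminary Results}

As in \cite{Mor}, $\UR$ denotes the class of open sets $D\subset\R^n$
such that each point of $\partial D$ lies on the boundary of an open ball
of radius $R$ contained in $D$, and of one contained in
$\R^n\setminus D$. A bounded open set is of class $C^{1,1}$ if and only
if it belongs to $\UR$ for some $R>0$. We write $\nu$ for the outer unit
normal.

\begin{definition}
An {\em $R$-partition} of $\Om$ is a disjoint decomposition
$\Om=\Om_1\cup\Gamma\cup\Om_2$ in which $\Om_1,\Om_2\in\UR$,
$\Gamma=\partial\Om_1\cap\partial\Om_2\ne\emptyset$, and
$\dist(\Gamma,\partial\Om)\ge R$. The sets $\Om_i$ need not be connected.
The trace on $\Gamma$ of a function $f$ from $\Om_i$ is denoted by $f_i$.
\end{definition}

The next lemma is classical; we include its proof to keep track of the
constants.

\begin{lemma}\label{geom}
Let $D\in\UR$ be bounded and let $d=\dist(\cdot,\partial D)$.
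\begin{description}
\item{i)} For $y\in\partial D$ we have
$$
(x-y)\cdot\nu(y)\le\frac{|x-y|^2}{2R}\quad(x\in\overline D),\qquad
|\nu(x)-\nu(y)|\le\frac{|x-y|}{R}\quad(x\in\partial D).
$$
\item{ii)} Each $x\in\overline D$ with $d(x)\le R/2$ has a unique nearest
point $y\in\partial D$. Moreover $x=y-d(x)\nu(y)$ and
$\nabla d(x)=-\nu(y)$, and $\nabla d$ is $(4/R)$-Lipschitz on the set of
such points.
\item{iii)} Each $f\in W^{1,\infty}(D)$ is Lipschitz on $\overline D$,
with constant at most $c(R)\|f\|_{W^{1,\infty}}$.
\end{description}
\end{lemma}

\begin{proof}
The first inequality in i) says that $x$ is outside the exterior ball at
$y$. Since interior and exterior balls are disjoint,
$|x-y\pm R(\nu(x)+\nu(y))|\ge2R$. Adding the squares of these two
inequalities gives the second one.

In ii), a nearest point $y$ satisfies $x=y-d(x)\nu(y)$. For a second such
pair $x',y'$, part i) gives $|y-y'|\le2|x-x'|+\frac12|y-y'|$. Hence $y$
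is a $4$-Lipschitz function of $x$, and ii) follows.

For iii), let $x,x'\in D$ and $\ell=|x-x'|$. If $\ell\ge R/8$, use the
bound on $|f|$. Otherwise, either the segment $[x,x']$ lies in $D$, or
$d(x),d(x')\le\ell$. In the latter case move both points by $2\ell$ in
the direction $\nabla d$. The new points are more than $2\ell$ away from
$\partial D$ and at most $2\ell$ apart. Thus $x$ and $x'$ are joined in
$D$ by a path of length at most $6\ell$.
\end{proof}

For $0<r\le R/2$ set $b=\frac1{2r}\big((r-d)^+\big)^2$. By ii),
$b\in W^{2,\infty}(D)$ and
\begin{equation}\label{b}
\nabla b=-\Big(1-\frac dr\Big)^+\nabla d,\qquad 0\le b\le\frac r2,\qquad
|\Delta b|\le\frac{3n}r,\qquad \partial_\nu b=1\ \text{on }\partial D .
\end{equation}

We shall use two pieces of textbook material. The first is the
solvability of the Neumann problem \cite[Theorem 2.4.2.7]{Gri}: if $D$ is
a bounded open set of class $C^{1,1}$, $\beta>0$, $1<p<\infty$, and
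$g\in L^p(D)$, then
\begin{equation}\label{NP}
\Delta u=\beta(u-g)\ \text{in }D,\qquad
\partial_\nu u=0\ \text{on }\partial D
\end{equation}
has a unique solution in $W^{2,p}(D)$. For bounded $g$, the Sobolev
embedding gives $u\in C^1(\overline D)$. We need no estimate of these
norms.

The second is the calculus of $SBV$ functions
\cite[Chapters 3 and 4]{AFP}. The space $SBV(\Om)$ is stable under
multiplication by Lipschitz functions and composition with Lipschitz
$C^1$ functions, and $SBV(\Om)\cap L^\infty(\Om)$ is an algebra.
Approximate gradients obey the usual chain and product rules. If $\Om$ is
Lipschitz, a function in $W^{1,1}(\Om\setminus\Gamma)$ belongs to
$SBV(\Om)$, and every $X\in SBV(\Om;\R^n)$ satisfies
\begin{equation}\label{GG}
\int_\Om\dive X\,dx+\int_{S_X}(X^+-X^-)\cdot\nu_X\,d\Hn
=\int_{\partial\Om}X\cdot\nu\,d\Hn .
\end{equation}
Here $X^\pm$ are the traces on the two sides of $S_X$, and the normal
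$\nu_X$ points to the side of $X^+$. Throughout, $\dive$ is the trace of
the approximate gradient, and $\Delta u_\beta$ is computed in
$\Om\setminus\Gamma$.

\section{Technical Estimates}

From now on $r=\beta^{-1/2}$. The first estimate below is proved by
doubling the variables, as in Ishii and Lions \cite{IL}. Handling a
nonconvex boundary by a weight depending on the distance is a known
device; see \cite{LS} and \cite[Section 3]{BP}. The third estimate is a
classical exterior ball barrier argument.

\begin{prop}\label{est}
Let $D\in\UR$ be bounded, let $g$ be $L$-Lipschitz on $\overline D$ with
$L>0$, and suppose that $r<R/(12n)$. Then, with $K=11nL$, the solution
$u$ of \eqref{NP} satisfies:
\begin{description}
\item{i)} $u$ is $K$-Lipschitz on $\overline D$;
\item{ii)} $|u-g|\le Kr$, and hence $|\Delta u|\le K/r$;
\item{iii)} $|\nabla u\cdot\nabla d|^2\le K^2d/r$ where $d\le r$.
\end{description}
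\end{prop}

\begin{proof}
i) On $\overline D\times\overline D$ define
$$
Z(x,y)=u(x)-u(y)-2L|x-y|\,\omega(x,y),\qquad
\omega(x,y)=1+\frac{b(x)+b(y)}R\in\Big[1,\frac32\Big].
$$
Suppose that $Z$ has a positive maximum at $(x,y)$, so that $x\ne y$. If
$x\in\partial D$, then the Neumann condition, \eqref{b}, and Lemma
\ref{geom} i) give
$$
\nabla_xZ\cdot\nu(x)=2L\omega\,\frac{(y-x)\cdot\nu(x)}{|x-y|}
-\frac{2L|x-y|}R\le\frac{L|x-y|}R(\omega-2)<0 .
$$
Then $Z$ increases as $x$ moves inward, which is impossible. The same
computation excludes $y\in\partial D$. So $\zeta(h)=Z(x+h,y+h)$ is
defined and positive near $h=0$. There $u(x+h)-u(y+h)>2L|x-y|$, and the
equation and \eqref{b} yield
$$
\Delta\zeta\ge\beta L|x-y|-\frac{2L|x-y|}R\cdot\frac{6n}r
=\beta L|x-y|\Big(1-\frac{12nr}R\Big)>0\quad\text{a.e.}
$$
Thus $\zeta\in W^{2,p}$ is strictly subharmonic and cannot have a maximum
at $0$. We conclude that $Z\le0$. Hence $u$ is $3L$-Lipschitz and $u-g$
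is $4L$-Lipschitz.

\smallskip
ii) Every point of $D$ lies in a ball $B\subset D$ of radius $r$, and
$$
\Big|\frac1{|B|}\int_B(u-g)\,dx\Big|
=\frac{r^2}{|B|}\Big|\int_{\partial B}\partial_\nu u\,d\Hn\Big|\le3nLr .
$$
Since $u-g$ oscillates by at most $8Lr$ on $B$, ii) follows.

\smallskip
iii) Fix $y\in\partial D$ and put
$$
f(x)=\nabla u(x)\cdot\nu(y),\qquad
s(x)=\frac{|x-y-r\nu(y)|^2}{r^2}-1 .
$$
Then $f$ is continuous on $\overline D$ and $|f|\le3L$. Differentiating
the equation gives $|\Delta f|\le4L/r^2$ in the sense of distributions.
By Lemma \ref{geom} i), $s(x)\ge|x-y|^2/(2r^2)$ on $\overline D$. For
$x\in\partial D$ the Neumann condition therefore gives
$$
|f(x)|=|\nabla u(x)\cdot(\nu(y)-\nu(x))|\le\frac{3L|x-y|}R
\le3L\sqrt{s(x)} .
$$
So $|f|\le4L\sqrt{ns}$ holds on $\partial D$, and it clearly holds where
$s\ge1/n$. In the remaining set $D\cap\{s<1/n\}$ we have
$$
\Delta\sqrt s=\frac{(n-1)s-1}{r^2s^{3/2}}\le-\frac1{r^2},
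$$
so both functions $\pm f-4L\sqrt{ns}$ are subharmonic there. By the
maximum principle, $|f|\le4L\sqrt{ns}$ in all of $D$. If now
$d(x)\le r$, choose $y$ to be the nearest boundary point to $x$. Then
$f(x)=-\nabla u(x)\cdot\nabla d(x)$ and $s(x)\le3d(x)/r$, which proves
iii).
\end{proof}

\section{The calibration}

\begin{theorem}\label{main}
For all $R,S,M>0$ there is $\beta_0=\beta_0(n,R,S,M)$ with the following
property. Let $\Om\subset\R^n$ be a bounded open set of class $C^{1,1}$,
with an $R$-partition $\Om_1\cup\Gamma\cup\Om_2$. Let
$\|g\|_{W^{1,\infty}(\Om\setminus\Gamma)}\le M$ and $|g_1-g_2|\ge S$ on
$\Gamma$. Then, for $\beta\ge\beta_0$, the solution $u_\beta$ of
\eqref{euler} satisfies $S_{u_\beta}=\Gamma$, and
\begin{equation}\label{stab}
F_{\beta,g}(v)-F_{\beta,g}(u_\beta)\ge\frac12\int_\Om
\Big(|\nabla v-\nabla u_\beta|^2+\beta(v-u_\beta)^2\Big)\,dx
\end{equation}
for every $v\in SBV(\Om)$. In particular, $u_\beta$ is the unique
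absolute minimizer of $F_{\beta,g}$ over $SBV(\Om)$.
\end{theorem}

\begin{proof}
Write $u=u_\beta$ and $F=F_{\beta,g}$. The letter $C$ denotes constants
depending only on $n,R,S,M$.

\step{Preparation.}
By Lemma \ref{geom} iii), $g$ is Lipschitz on each $\Om_i$ with constant
$L=c(R)M$. Let $K=11nL$, and take $\beta\ge1$ so large that $r<R/(12n)$
and $Kr\le S/4$. Proposition \ref{est} then applies in $\Om_1$ and
$\Om_2$. It shows that $j=|u_1-u_2|$ is $2K$-Lipschitz on $\Gamma$ and
that $S/2\le j\le2M+S$. In particular $S_u=\Gamma$.

Let $m$ be the least odd integer with $m\pi\ge6K(2M+S)$. Extend the
function $m\pi/j$ from $\Gamma$ to $\R^n$, preserving its Lipschitz
constant and its upper and lower bounds. We obtain a function $k$ with
\begin{equation}\label{k}
6K\le k\le C,\qquad|\nabla k|\le C,\qquad
k\,|u_1-u_2|=m\pi\ \text{on }\Gamma .
\end{equation}
Now let $d=\dist(\cdot,\Gamma)$. Where $d\le r$ in $\Om_i$, this is also
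the distance from $\partial\Om_i$. Set
$$
N=\Big(1-\frac dr\Big)^+\nabla d\qquad\text{in }\Om\setminus\Gamma .
$$
This field is Lipschitz in each $\Om_i$ and vanishes near $\partial\Om$.
Its traces on $\Gamma$ are $N_1=-\nu$ and $N_2=\nu$, where $\nu$ is the
outer normal of $\Om_1$. By \eqref{b}, and by the divergence theorem in
$\Om_1$ and $\Om_2$,
\begin{equation}\label{N}
|\dive N|\le\frac{3n}r,\qquad\frac12\int_\Om\dive N\,dx=-\Hn(\Gamma).
\end{equation}

Fix $v\in SBV(\Om)$. We may assume $F(v)<\infty$, so that $w=v-u$ and
$\nabla w$ are square integrable. Define
$$
X=pN+q\nabla u,\qquad p=\frac12\cos(kw),\qquad q=\frac2k\sin(kw).
$$
All four factors are bounded and of class $SBV$, so
$X\in SBV(\Om;\R^n)$. Moreover $S_X\subset S_v\cup\Gamma$.

\step{The field satisfies $|X|\le1/2$.}
Put $\theta=kw$ and $Y=4\nabla u/k$, so that
$2X=N\cos\theta+Y\sin\theta$. By \eqref{k} and Proposition \ref{est} i),
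we have $|Y|^2\le1/2$. Where $d<r$, Proposition \ref{est} iii) gives
$$
|N|^2+2(N\cdot Y)^2\le\Big(1-\frac dr\Big)+\frac89\,\frac dr\le1,
$$
and elsewhere $N=0$. Hence Young's inequality yields
$$
|2X|^2\le\big(|N|^2+2(N\cdot Y)^2\big)\cos^2\theta
+\Big(|Y|^2+\frac12\Big)\sin^2\theta\le1 .
$$

\step{The surface term.}
At a point of $\Gamma\setminus S_v$ the two traces of $v$ agree. By
\eqref{k}, the traces $\theta_1,\theta_2$ of $\theta$ then differ by an
odd multiple of $\pi$. Using the Neumann condition we get
$$
X_1\cdot\nu=-\frac12\cos\theta_1=\frac12\cos\theta_2=X_2\cdot\nu .
$$
So $\Gamma\setminus S_v$ contributes nothing to \eqref{GG}. Neither does
$\partial\Om$, where $N=0$ and $\partial_\nu u=0$. On $S_v$ we have
$|X^+-X^-|\le1$ by the previous step. Therefore
$\Hn(S_v)\ge-\int_\Om\dive X\,dx$, and \eqref{N} gives
\begin{equation}\label{surf}
\Hn(S_v)-\Hn(\Gamma)\ge-\int_\Om\Big(\dive X-\frac12\dive N\Big)\,dx .
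\end{equation}

\step{The bulk term.}
Expanding the squares and using $\beta(u-g)=\Delta u$, we find
$$
F(v)-F(u)=\Hn(S_v)-\Hn(\Gamma)+\int_\Om
\big(|\nabla w|^2+\beta w^2+2\nabla u\cdot\nabla w+2w\Delta u\big)\,dx .
$$
Together with \eqref{surf}, this gives
\begin{equation}\label{almost}
F(v)-F(u)\ge\int_\Om\big(|\nabla w|^2+\beta w^2-E\big)\,dx,
\end{equation}
where
\begin{align*}
E&=\dive X-\tfrac12\dive N-2\nabla u\cdot\nabla w-2w\Delta u\\
&=\big(p-\tfrac12\big)\dive N+(q-2w)\Delta u+\nabla p\cdot N
+(\nabla q-2\nabla w)\cdot\nabla u .
\end{align*}
The chain rule gives
\begin{align*}
\nabla p&=-\tfrac12\sin\theta\,(k\nabla w+w\nabla k),\\
\nabla q-2\nabla w&=2(\cos\theta-1)\nabla w
+2k^{-2}(\theta\cos\theta-\sin\theta)\nabla k .
\end{align*}
For every real $\theta$, the quantities $|\sin\theta|$ and
$|\cos\theta-1|$ are at most $|\theta|$, while $|\cos\theta-1|$,
$|\sin\theta-\theta|$, and $|\theta\cos\theta-\sin\theta|$ are at most
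$\theta^2/2$. Thus, by \eqref{k},
$$
\big|p-\tfrac12\big|+|q-2w|\le Cw^2,\qquad
|\nabla p|+|\nabla q-2\nabla w|\le C\big(|w||\nabla w|+w^2\big).
$$
By \eqref{N} and Proposition \ref{est}, we also have $|N|+|\nabla u|\le C$
and $|\dive N|+|\Delta u|\le C\sqrt\beta$. Consequently
$$
|E|\le C\big(|w||\nabla w|+\sqrt\beta\,w^2\big)
\le\frac12|\nabla w|^2+\Big(\frac{C^2}2+C\sqrt\beta\Big)w^2 .
$$
Choose $\beta_0$ so large that the last coefficient is at most $\beta/2$
for $\beta\ge\beta_0$. Then \eqref{almost} implies \eqref{stab}. Finally,
if $F(v)\le F(u)$, then \eqref{stab} forces $v=u$ almost everywhere.
\end{proof}

\begin{remark}\label{reduction}
Theorem \ref{main} contains \cite[Theorem 4.2]{Mor}. There $\Om$ is a
fixed bounded $C^{1,1}$ open set, say $\Om\in{\cal U}_{R_0}$, and
$\Gamma=\partial\Om_1$, where $\Om_1\subset\Om$ is of class
$C^{2,\alpha}$, belongs to $\UR$, and satisfies
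$\dist(\Om_1,\partial\Om)\ge R$. Put $\Om_2=\Om\setminus\overline{\Om_1}$
and $\rho=\min\{R/2,R_0\}$. A ball of radius $\rho$ tangent to one of
$\Gamma$ and $\partial\Om$ does not meet the other, so we obtain a
$\rho$-partition. The hypothesis $g^+-g^->S$ on the upper and lower traces
means $|g_1-g_2|>S$. For fixed $\Om$, the threshold thus depends only on
$R$, $S$, and $\|g\|_{W^{1,\infty}}$; the dependence in \cite{Mor} on the
H\"older seminorm of the curvature of $\Gamma$ disappears. Since we used
neither connectedness nor the sign of $g_1-g_2$, the version with several
components \cite[Theorem 4.3]{Mor} follows as well.
\end{remark}

\end{document}
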